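\documentclass[11pt,a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumitem,hyperref}

\DeclareMathOperator{\Orm}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wedge}{\bigwedge\nolimits}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}

\title{Branching of cohomological $\Orm(1,n+1)$-representations\\ without analytic continuation}
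\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=\Orm(1,n+1)$ and $G'=\Orm(1,n)$. We give a short proof of Weiske's branching laws from $G$ to $G'$ for the unitary representations with non-trivial $(\mathfrak g,K)$-cohomology, and for the other unitary representations occurring in the principal series induced from $\Wedge^p(\C^n)$. These representations act on Sobolev spaces of forms on the sphere, or on quotients of such spaces. The forms supported away from the equator generate a subrepresentation, which a polar decomposition identifies with a space of $L^2$-forms on hyperbolic space. Its complement is read off from the finitely many Taylor coefficients along the equator which the Sobolev norm controls.
\end{abstract}

\section*{Introduction}

Unitary representations with non-trivial $(\mathfrak g,K)$-cohomology account for the cohomology of compact locally symmetric spaces, and the principle of Burger--Sarnak \cite{BS} makes their restrictions to subgroups relevant to automorphic forms. For the pair $(\Orm(1,n+1),\Orm(1,n))$, Speh--Venkataramana \cite{SV} found a cohomological representation of the subgroup as a discrete summand of the restriction. M\"ollers--Oshima \cite{MO} obtained the full decomposition for the representations occurring in the spherical principal series, using the spectral theory of a hypergeometric operator. The general case is due to Weiske \cite{W}.

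Weiske's proof starts from an explicit Plancherel formula for the unitary principal series, continues it analytically in the induction parameter, and collects the discrete spectrum as residues. It rests on the symmetry breaking operators of Kobayashi--Speh \cite{KS18}, with their meromorphic continuation, zeros and functional equations. The technique has since been applied to other groups, see \cite{DF}. We show that the branching laws of \cite{W} can be proved directly, for one representation at a time, without this theory.

\subsection*{Main results}

Let $G=\Orm(1,n+1)$ and $G'=\Orm(1,n)$ with $n>1$, and put $\rho=\frac n2$, $\rho'=\frac{n-1}2$. We keep the notation of \cite{W}, which is recalled in Section~\ref{sec:reps}. For a sign $\eps$, the principal series of $G$ and $G'$ induced from $\Wedge^p(\C^n)$ and $\Wedge^q(\C^{n-1})$ are $\pi^\eps_{p,\lambda}$ and $\tau^\eps_{q,\nu}$. The cohomological representations are $\Pi_{p,\eps}$ and $\Pi'_{q,\eps}$, and a hat denotes the unitary completion. We set $\tau^\eps_{q,\nu}=0$ for $q=-1,n$ and abbreviate
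\[
\cT_q:=\bigoplus_{\alpha=+,-}\int_{i\R_+}^\oplus\hat\tau^\alpha_{q,\nu}\,d\nu .
\]

\begin{theoremalph}[Unitary principal series]\label{thm:A}
Let $\lambda\in i\R$. Then
\[
\hat\pi^\eps_{p,\lambda}|_{G'}\simeq
\begin{cases}
\cT_{p-1}\oplus\cT_p&\text{if }p\neq\frac n2,\\
\widehat\Pi'_{\frac n2,+}\oplus\widehat\Pi'_{\frac n2,-}\oplus\cT_{p-1}\oplus\cT_p&\text{if }p=\frac n2.
\end{cases}
\]
\end{theoremalph}

\begin{theoremalph}[Complementary series]\label{thm:B}
Let $-|\rho-p|<\lambda<0$. Then
\[
\hat\pi^\eps_{p,\lambda}|_{G'}\simeq\bigoplus_{q=p-1,p}\Bigl(\cT_q\oplus\bigoplus_{0\le k<-\lambda-\frac12}\hat\tau^{(-1)^k\eps}_{q,\lambda+\frac12+k}\Bigr).
\]
\end{theoremalph}

The central result concerns the ends of the complementary series.

\begin{theoremalph}[Cohomological representations]\label{thm:C}
\leavevmode
\begin{enumerate}
\item $\widehat\Pi_{0,\eps}|_{G'}\simeq\widehat\Pi'_{0,\eps}$ and $\widehat\Pi_{n+1,\eps}|_{G'}\simeq\widehat\Pi'_{n,\eps}$.
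\item If $0<p\le\frac n2$, then
\[
\widehat\Pi_{p,\eps}|_{G'}\simeq\widehat\Pi'_{p,\eps}\oplus\bigoplus_{0<k<\rho'-p+1}\hat\tau^{-(-1)^k\eps}_{p-1,\,p-1-\rho'+k}\oplus\cT_{p-1}.
\]
\item If $n$ is odd, then $\widehat\Pi_{\frac{n+1}2,\eps}|_{G'}\simeq\cT_{\frac{n-1}2}$.
\item If $\frac{n+1}2<p\le n$, then
\[
\widehat\Pi_{p,\eps}|_{G'}\simeq\widehat\Pi'_{p-1,\eps}\oplus\bigoplus_{0<k<p-1-\rho'}\hat\tau^{(-1)^k\eps}_{p-1,\,\rho'-p+1+k}\oplus\cT_{p-1}.
\]
\end{enumerate}
\end{theoremalph}

The same argument covers the unitarizable quotients $I_{p,j,\eps}$ of $\pi^\eps_{p,-\rho-j}$ for $p=0,n$.

\begin{theoremalph}[The additional quotients]\label{thm:D}
For every integer $j\ge1$,
\begin{align*}
\hat I_{0,j,\eps}|_{G'}&\simeq\widehat\Pi'_{1,-(-1)^j\eps}\oplus\bigoplus_{k=1}^j\hat I'_{0,k,(-1)^{k+j}\eps}\oplus\bigoplus_{0<k<\rho'}\hat\tau^{(-1)^{k+j}\eps}_{0,-\rho'+k}\oplus\cT_0,\\
\hat I_{n,j,\eps}|_{G'}&\simeq\widehat\Pi'_{n-1,(-1)^j\eps}\oplus\bigoplus_{k=1}^j\hat I'_{n-1,k,(-1)^{k+j}\eps}\oplus\bigoplus_{0<k<\rho'}\hat\tau^{(-1)^{k+j}\eps}_{n-1,-\rho'+k}\oplus\cT_{n-1}.
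\end{align*}
\end{theoremalph}

These are Theorems A--D of \cite{W}. In Theorem~\ref{thm:B} we have merged the sums over even and odd $k$. In Theorem~\ref{thm:D}, the preprint version of \cite{W} prints the first summands without the factor $(-1)^j$; the sign given here agrees with \cite{MO}. Besides the branching laws, \cite{W} computes explicit Plancherel densities in terms of the Kobayashi--Speh operators. We neither use nor reprove those formulas.

\subsection*{Method of proof}

The group $G'$ has two orbits on the sphere $G/P$. One is the equator, and the other is its complement $\cO$, which consists of two copies of hyperbolic space. Each representation $\cH$ to be decomposed is a quotient of a Sobolev space $H^s$ of forms on the sphere. Let $\cH_c\subseteq\cH$ be the closed subspace generated by the forms with compact support in $\cO$. The quotient $\cH/\cH_c$ records exactly the normal derivatives of order $k<s-\frac12$ along the equator, and these give the discrete summands (Proposition~\ref{prop:discrete}). The space $\cH_c$ shares a dense invariant subspace with a space of $L^2$-forms on $\cO$. By polar decomposition the two are unitarily equivalent, and no comparison of their norms is needed (Proposition~\ref{prop:continuous}).

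Apart from textbook material we quote three results, all of which also enter \cite{W}. They are the composition series of the principal series, the eigenvalues of the Knapp--Stein operator (only their signs and growth matter), and the Plancherel theorem for forms on hyperbolic space (only the measure class matters).

Both halves of the argument have precedents. Filtering by normal derivatives goes back to Bruhat. Neretin and Olshanski observed that trace theorems produce discrete spectrum, see \cite{N1}, and Neretin \cite{N2} uses restriction to boundary orbits to separate spectra. For the present pair of groups, discrete summands are constructed by restriction to the equator in \cite{SV,Zh,MOZ} and \cite[Chapter~15]{KS15}. Lemma~\ref{lem:schur} is a form of Mackey's version of Schur's lemma \cite{Ma}. Polar decomposition is familiar in branching problems from the restriction principle of \'Olafsson--\O rsted \cite{OO}, and He \cite{He} proved an equivalence between restricted complementary and principal series for symplectic groups. The passage to the open orbit for the unitary principal series is as in \cite{MO,W}. What we add is that the two constructions together exhaust the representation, also at the ends of the complementary series.

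\subsection*{Structure of this article}

Section~\ref{sec:reps} describes the representations and their Sobolev models. Section~\ref{sec:closed} treats the closed orbit and Section~\ref{sec:open} the open orbit. The four theorems are deduced in Section~\ref{sec:branching}.

\subsection*{Notation}

Signs are identified with $\pm1$, the index $k$ is always an integer, and $\R_+=(0,\infty)$. We write $\Omega^p$ and $\Omega^p_c$ for smooth and for compactly supported smooth complex $p$-forms. Objects attached to $G'$ carry a prime.

\section{Principal series representations and their Sobolev models}\label{sec:reps}

This section collects known facts about the representations of $G$.

\subsection{Composition factors}

Let $G$ be the orthogonal group of $-x_0^2+x_1^2+\dots+x_{n+1}^2$, let $e_0,\dots,e_{n+1}$ be the standard basis, and let $G'$ be the stabilizer of $e_{n+1}$. Put $K=\Orm(1)\times\Orm(n+1)$ and $K'=K\cap G'$. The stabilizer of the line through $v=e_0+e_1$ is a minimal parabolic subgroup $P=MAN$, where
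\[
M=\{\diag(c,c,h):c\in\Orm(1),\ h\in\Orm(n)\},\qquad A=\{a_r:r\in\R\},\qquad a_rv=e^rv,
\]
and $N$ fixes $v$. We regard a sign $\eps$ as the character of $\Orm(1)$ with $\eps(-1)=\eps$. Then $\pi^\eps_{p,\lambda}$ is the representation by left translation on the smooth functions $f:G\to\Wedge^p(\C^n)$ with
\[
f(g\diag(c,c,h)a_ru)=\eps(c)\,e^{-(\lambda+\rho)r}\,h^{-1}f(g)\qquad(u\in N).
\]
The representation $\tau^\eps_{q,\nu}$ is defined in the same way from $P'=P\cap G'=M'AN'$, with $\rho'$ in place of $\rho$.

We identify $G/P$ with the unit sphere $S\subseteq\R^{n+1}$ by letting $x\in S$ correspond to the null line $\R(e_0+x)$. Restriction of functions to $\Orm(n+1)$ identifies $\pi^\eps_{p,\lambda}$ with $\Omega^p(S)$, equivariantly for $\Orm(n+1)$.

Let $\chi_{\eps,\delta}$ be the character of $G$ with value $\eps(c)\delta(\det h)$ at $\diag(c,c,h)$. It restricts to the character of $G'$ of the same name. For $\chi:=\chi_{-,-}$, the isomorphism $\det\otimes\Wedge^p(\C^n)\simeq\Wedge^{n-p}(\C^n)$ gives
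\begin{equation}\label{eq:twist}
\chi\otimes\pi^\eps_{p,\lambda}\simeq\pi^{-\eps}_{n-p,\lambda},\qquad
\chi\otimes\tau^\eps_{q,\nu}\simeq\tau^{-\eps}_{n-1-q,\nu},\qquad
\chi\otimes\cT_q\simeq\cT_{n-1-q}.
\end{equation}
Tensoring with $\chi_{-,+}$ only changes the sign $\eps$, and so preserves $\cT_q$.

\begin{theorem}[{\cite[Chapter~2, in particular Theorem~2.20]{KS18}, \cite{JW}}]\label{thm:composition}
\leavevmode
\begin{enumerate}
\item $\pi^\eps_{p,\lambda}$ is irreducible unless $\lambda=\pm(\rho-p)$ or $\lambda\in\pm(\rho+\Z_{>0})$.
\item The natural action of $G$ on $\Omega^p(S)$ is $\pi^{(-1)^p}_{p,p-\rho}$. For $0\le p<n$ the exterior derivative $d:\pi^\eps_{p,p-\rho}\to\pi^{-\eps}_{p+1,p+1-\rho}$ is intertwining, and its image $\Pi_{p+1,-\eps}$ is irreducible.
\item $\chi\otimes\Pi_{p,\eps}\simeq\Pi_{n+1-p,\eps}$ for $1\le p\le n$. For even $n$ one has $\pi^\eps_{\frac n2,0}\simeq\Pi_{\frac n2,\eps}\oplus\Pi_{\frac n2+1,-\eps}$.
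\item For $j\in\Z_{\ge0}$ the restrictions to $S$ of the polynomials of degree at most $j$ form a submodule $F_j$ of $\pi^\eps_{0,-\rho-j}$, with irreducible quotient $I_{0,j,\eps}$.
\end{enumerate}
The same statements hold for $G'$, with $n-1$ in place of $n$.
\end{theorem}

The list of cohomological representations is completed by $\Pi_{0,\eps}:=\chi_{\eps,+}$ and $\Pi_{n+1,\eps}:=\chi_{\eps,-}$. The irreducible quotient of $\pi^\eps_{n,-\rho-j}$ is $I_{n,j,\eps}:=\chi\otimes I_{0,j,-\eps}$. Note that $I_{0,0,\eps}\simeq\Pi_{1,-\eps}$.

\subsection{Invariant inner products}

Let $0\le p<\rho$. The space $L^2\Omega^p(S)$ is the orthogonal sum of the eigenspaces $U_l^{\rm ex}$ and $U_l^{\rm co}$, $l\ge1$, of the Hodge Laplacian $\Delta$ on exact and on coexact forms. The eigenvalues are $(l+p-1)(l+n-p)$ and $(l+p)(l+n-p-1)$. For $p=0$ one has $U_l^{\rm ex}=0$, and the constants $U_0^{\rm co}$ have to be added.

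\begin{theorem}[{\cite[Section~3.a]{BOO}}]\label{thm:spectrum}
Let $s>0$. There is a $G$-invariant Hermitian form on $\pi^\eps_{p,-s}$ for which these eigenspaces are mutually orthogonal, and which equals the $L^2$-product multiplied by
\[
(\rho-p-s)\frac{\Gamma(l+\rho+s)}{\Gamma(l+\rho-s)}\ \text{ on }U_l^{\rm ex},\qquad
(\rho-p+s)\frac{\Gamma(l+\rho+s)}{\Gamma(l+\rho-s)}\ \text{ on }U_l^{\rm co}.
\]
\end{theorem}

The reference treats the identity component, which suffices because the form is visibly $K$-invariant. We shall consider $V=\pi^\eps_{p,-s}$, $p<\rho$, in three cases, named after the theorems they lead to. The radical $Z$ of the form is read off from Theorem~\ref{thm:spectrum}:
\[
\begin{array}{llll}
\text{(B)}&0<s<\rho-p,&Z=0,&V/Z=\pi^\eps_{p,-s};\\[2pt]
\text{(C)}&s=\rho-p,&Z=\ker d,\quad&V/Z\simeq\Pi_{p+1,-\eps};\\[2pt]
\text{(D)}&p=0,\ s=\rho+j,\ j\in\Z_{>0},\quad&Z=F_j,&V/Z=I_{0,j,\eps}.
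\end{array}
\]
In each case the non-zero multipliers are positive, and by Stirling's formula they are comparable to $(1+l)^{2s}$. Let $H^s$ be the Sobolev space of forms on $S$ with norm $\|(1+\Delta)^{s/2}f\|_{L^2}$, and let a bar denote closure in $H^s$. Up to equivalence of norms, the unitary completion of $V/Z$ is therefore
\begin{equation}\label{eq:model}
\cH=H^s/\overline Z .
\end{equation}
We always give $\cH$ its invariant norm. In case (C) the eigenspace decomposition also shows that $\overline Z=\{f\in H^s:df=0\}$.

Let $t=x_{n+1}$, let $S'=\{t=0\}=G'/P'$ be the equator of $S$, and let $\cO=S\setminus S'$. The subspace $V_c:=\Omega^p_c(\cO)$ of $V$ is $G'$-invariant. We denote by $\cH_c$ the closure of its image in $\cH$. By unitarity,
\begin{equation}\label{eq:split}
\cH|_{G'}\simeq\cH_c\oplus\cH/\cH_c .
\end{equation}

\section{The closed orbit and the discrete spectrum}\label{sec:closed}

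We decompose $\cH/\cH_c$. Away from the poles we identify $S$ with $S'\times(-1,1)$, the second coordinate being $t$. A $p$-form is then $f=\varphi(t)+dt\wedge\psi(t)$ with forms $\varphi(t),\psi(t)$ on $S'$. We let $\partial_t$ act on both components and write $f|_{S'}=(\varphi(0),\psi(0))$.

\subsection{Taylor coefficients along the equator}

Let $V_k=t^kV$ be the space of forms vanishing to order $k$ along $S'$, and define $\gamma_k(t^kf)=f|_{S'}$.

\begin{lemma}\label{lem:jets}
The space $V_k$ is $G'$-invariant, and $\gamma_k$ induces a $G'$-isomorphism
\[
V_k/V_{k+1}\simeq W_k:=\tau^{(-1)^k\eps}_{p,-s+\frac12+k}\oplus\tau^{(-1)^k\eps}_{p-1,-s+\frac12+k}.
\]
\end{lemma}

\begin{proof}
Extend $t$ to $G$ by letting $t(g)$ be the last coordinate of $gv$. This function is left $G'$-invariant and lies in $\pi^-_{0,-\rho-1}$. Hence multiplication by $t^k$ is a $G'$-isomorphism from $\pi^{(-1)^k\eps}_{p,-s+k}$ onto $V_k$. Restriction of functions from $G$ to $G'$ maps $\pi^{(-1)^k\eps}_{p,-s+k}$ onto $W_k$, because $\rho=\rho'+\frac12$ and $\Wedge^p(\C^n)$ splits under $\Orm(n-1)$ into its tangential part $\Wedge^p(\C^{n-1})$ and its normal part $\Wedge^{p-1}(\C^{n-1})$. This restriction is the map $f\mapsto f|_{S'}$, whose kernel consists of the multiples of $t$.
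\end{proof}

The spaces $V_k+Z$ filter $V$, with successive quotients
\[
Q_k:=(V_k+Z)/(V_{k+1}+Z)\simeq W_k/\gamma_k(Z\cap V_k).
\]

\begin{lemma}\label{lem:quotients}
The quotients $Q_k$ are as follows.
\begin{itemize}
\item[\rm(B)] $Q_k=W_k$.
\item[\rm(C)] $Q_0\simeq\Pi'_{p+1,-\eps}$, and $Q_k\simeq\tau^{(-1)^k\eps}_{p,\,p-\rho'+k}$ for $k\ge1$.
\item[\rm(D)] $Q_k\simeq I'_{0,j-k,(-1)^k\eps}$ for $k\le j$, and $Q_k\simeq\tau^{(-1)^k\eps}_{0,-\rho'-j+k}$ for $k>j$.
\end{itemize}
For $0\le k<s-\frac12$, each $Q_k$ is a direct sum of at most two irreducible representations.
\end{lemma}

\begin{proof}
Case (B) is clear.

Ad (C). Given $\psi\in\Omega^{p-1}(S')$, choose a form $\tilde\psi$ on $S$ whose pullback to $S'$ is $\psi$. Then $d(t^{k+1}\tilde\psi)$ lies in $Z\cap V_k$, and $\gamma_k$ maps it to $(0,(k+1)\psi)$. So $\gamma_k(Z\cap V_k)$ contains the second summand of $W_k$. Conversely, let $f\in Z\cap V_k$ and $\gamma_kf=(\varphi,\psi)$. If $k\ge1$, then
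\[
0=df=kt^{k-1}dt\wedge\varphi+O(t^k),
\]
so $\varphi=0$. If $k=0$, then $\varphi$ is closed. Every closed $\varphi$ occurs: since $p<n-1$, it is exact or constant, and so extends to a closed form on $S$. Thus $Q_0\simeq\tau^\eps_{p,p-\rho'}/\ker d\simeq\Pi'_{p+1,-\eps}$.

Ad (D). Write a polynomial of degree at most $j$ as $f(x',t)=f(x',0)+tg(x',t)$. If it vanishes on $S'$, then $f(x',0)=(1-|x'|^2)h(x')$ with $\deg h\le j-2$, so that $f=t(g+th)$ on $S$. Hence $F_j\cap V_1=tF_{j-1}$, and by induction
\begin{equation}\label{eq:poly}
F_j\cap V_k=t^kF_{j-k},
\end{equation}
where $F_i=0$ for $i<0$. Therefore $\gamma_k(Z\cap V_k)=F'_{j-k}$, as required.

The last assertion follows from Theorem~\ref{thm:composition} for $G'$. Indeed, for $k<s-\frac12$ every principal series $\tau^\alpha_{q,\nu}$ in the list has $q\le p$ and $p-\rho'<\nu<0$.
\end{proof}

\subsection{Passage to the Hilbert space}

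The following facts are standard.

\begin{lemma}\label{lem:sobolev}
Let $r\in\R$, and let $m$ be the least non-negative integer with $m\ge r-\frac12$.
\begin{enumerate}
\item The map $Jf=(\partial_t^kf|_{S'})_{0\le k<m}$ extends continuously to $H^r$, with values in $L^2$-forms on $S'$.
\item If $u\in H^{-r}$ is supported in $S'$, then $t^mu=0$.
\item The closure of $\Omega_c^p(\cO)$ in $H^r$ contains $t^m\Omega^p(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the trace theorem, since $0\le k<m$ means $0\le k<r-\frac12$.

Ad (ii). After a partition of unity, each coefficient of $u$ is a compactly supported finite sum $\sum_ku_k(y)\delta^{(k)}(t)$ in local coordinates $(y,t)$. Its Fourier transform is $\sum_k\hat u_k(\eta)(i\xi)^k$. For almost every $\eta$ this polynomial in $\xi$ is square integrable against $(1+|\eta|^2+\xi^2)^{-r}d\xi$, so it is zero or has degree less than $r-\frac12$. Hence $u_k=0$ for $k\ge m$, and $t^mu=0$.

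Ad (iii). A continuous functional on $H^r$ which vanishes on $\Omega^p_c(\cO)$ is an element of $H^{-r}$ supported in $S'$. By (ii) it vanishes on $t^m\Omega^p(S)$.
\end{proof}

From now on $m$ and $J$ refer to $r=s$. The kernel of $J$ on $V$ is $V_m$.

\begin{prop}\label{prop:discrete}
In each of the cases {\rm(B)}, {\rm(C)} and {\rm(D)},
\[
\cH/\cH_c\simeq\bigoplus_{0\le k<s-\frac12}\widehat Q_k .
\]
\end{prop}

\begin{proof}
By \eqref{eq:model} we have $\cH/\cH_c=H^s/\overline{V_c+Z}$. The natural map $V\to\cH/\cH_c$ is continuous and $G'$-equivariant, and has dense image. It kills $V_m+Z$ by Lemma~\ref{lem:sobolev}(iii).

Let $e$ be the projector onto a $K'$-type, given by integration over $K'$. It is continuous on $H^s$ and preserves $V_k$, $V_c$ and $Z$. By Lemma~\ref{lem:jets} the space $eV/eV_m$ is finite dimensional. So the map $eV\to e(\cH/\cH_c)$ has dense image of finite dimension, and is onto.

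Let $f\in eV$ lie in its kernel. Then $f=\lim_i(f_i+z_i)$ in $H^s$ with $f_i\in eV_c$ and $z_i\in eZ$, and Lemma~\ref{lem:sobolev}(i) gives $Jf=\lim_iJz_i$. The space $J(eZ)\subseteq J(eV)\simeq eV/eV_m$ is finite dimensional, hence closed. Thus $Jf=Jz$ for some $z\in eZ$, which means $f\in V_m+Z$.

It follows that $\cH/\cH_c$ is admissible and has the same $(\mathfrak g',K')$-module as $V/(V_m+Z)$. This module is filtered by those of $Q_0,\dots,Q_{m-1}$, so it has finite length by Lemma~\ref{lem:quotients}. Being unitary, it is the orthogonal sum of its composition factors. The claim follows, since an irreducible unitary representation is determined by its $(\mathfrak g',K')$-module.
\end{proof}

\section{The open orbit and the continuous spectrum}\label{sec:open}

We now identify $\cH_c$ with a space of $L^2$-forms on $\cO$.

\subsection{Differential forms on the open orbit}

Each null line in $\cO$ contains exactly one vector $y+e_{n+1}$ with $y\perp e_{n+1}$. This identifies the $G'$-space $\cO$ with the two-sheeted hyperboloid $y_0^2-y_1^2-\dots-y_n^2=1$, that is, with $G'/\Orm(n)$. We give $\cO$ the hyperbolic metric.

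The stabilizer $\Orm(n)$ lies in $\Orm(n+1)$. It therefore acts on the fibre of the bundle defining $\pi^\eps_{p,\lambda}$ as it does on $p$-covectors, whatever $\lambda$ and $\eps$ are. A homogeneous bundle is determined by its isotropy representation, so over $\cO$ this bundle is $G'$-isomorphic to the bundle of $p$-forms. Restriction to $\cO$ followed by this isomorphism is a continuous injective $G'$-map
\begin{equation}\label{eq:Phi}
\Phi:(\pi^\eps_{p,\lambda},H^0)\longrightarrow\mathcal D'\Omega^p(\cO),\qquad\Phi(\Omega^p_c(\cO))=\Omega^p_c(\cO).
\end{equation}
Here $H^0=L^2\Omega^p(S)$, and $\mathcal D'\Omega^p(\cO)$ is the space of forms with distribution coefficients, with the natural action of $G'$.

We recall the Plancherel theorem for one sheet $X=G'_0/\SO(n)$, where $G'_0=\SO_0(1,n)$. Forms on $X$ are viewed as $\SO(n)$-equivariant functions $f:G'_0\to\Wedge^p(\C^n)$.

\begin{theorem}[{\cite[Section~4]{Ca}, \cite{Pe}; see also \cite[Section~2]{BK}, \cite[Section~2]{CP}}]\label{thm:plancherel}
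There are measures $\mu_{p,q}$ on $i\R_+$, equivalent to Lebesgue measure, such that the Fourier transform
\begin{equation}\label{eq:fourier}
\mathcal Ff(\nu)(g)=\int_\R\int_{N'}f(ga_ru)\,e^{(\nu+\rho')r}\,du\,dr\qquad(f\in\Omega^p_c(X))
\end{equation}
extends to a partial isometry from $L^2\Omega^p(X)$ onto
\[
\bigoplus_{q=p-1,p}\int^\oplus_{i\R_+}L^2\text{-}\Ind_{\SO(n-1)AN'}^{G'_0}\bigl(\Wedge^q(\C^{n-1})\otimes e^\nu\otimes\mathbf 1\bigr)\,d\mu_{p,q}(\nu).
\]
Its kernel is the space of harmonic $L^2$-forms, which is zero unless $p=\frac n2$.
\end{theorem}

Let $\cE^p$ and $\cC^p$ be the closures of $d\,\Omega_c^{p-1}(\cO)$ and $d^*\Omega_c^{p+1}(\cO)$ in $L^2\Omega^p(\cO)$. By the Hodge--Kodaira decomposition, $\cE^p\oplus\cC^p$ is the orthogonal complement of the harmonic forms.

\begin{corollary}\label{cor:forms}
As representations of $G'$, we have $L^2\Omega^p(\cO)\simeq\cT_{p-1}\oplus\cT_p$ for $p\neq\frac n2$, and $\cE^p\simeq\cT_{p-1}$ for all $p$.
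\end{corollary}

\begin{proof}
Applied to $\Orm(n)$-equivariant functions on $G'$, the integral \eqref{eq:fourier} is a $G'$-map from $\Omega^p_c(\cO)$ to
\[
\Ind_{\Orm(n-1)AN'}^{G'}\bigl(\Wedge^p(\C^n)\otimes e^\nu\otimes\mathbf 1\bigr)=\bigoplus_{\alpha=+,-}\ \bigoplus_{q=p-1,p}\tau^\alpha_{q,\nu}.
\]
Since $G'=(G'_0\cup-G'_0)\Orm(n-1)$, restriction of functions to $G'_0$ and $-G'_0$ identifies this map with two copies of $\mathcal F$. Hence $\cE^p\oplus\cC^p\simeq\cT_{p-1}\oplus\cT_p$, which gives the first claim.

The representations $\hat\tau^\alpha_{q,\nu}$ with $\nu\in i\R_+$ are irreducible and pairwise inequivalent: the $\Orm(n)$-types determine $q$, the action of $-1$ then determines $\alpha$, and the Casimir operator determines $\nu$. So $\cT_{p-1}\oplus\cT_p$ is multiplicity free, and equivalent subrepresentations of it coincide. Thus $\cE^p\simeq\cT_{p-1}$ implies $\cC^p\simeq\cT_p$. As $\cO$ is complete, the polar decomposition of the closure of $d$ gives $\cC^p\simeq\cE^{p+1}$. The second claim follows by induction from $\cE^0=0=\cT_{-1}$.
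\end{proof}

\subsection{Comparison of the two completions}

\begin{lemma}\label{lem:schur}
Let two unitary representations $\cH_1,\cH_2$ of $G'$ be mapped continuously, injectively and equivariantly into $\mathcal D'\Omega^p(\cO)$. If $\cH_1\cap\cH_2$ is dense in both, then $\cH_1\simeq\cH_2$.
\end{lemma}

\begin{proof}
The intersection is complete for the norm $(\|f\|_1^2+\|f\|_2^2)^{1/2}$, because the two limits of a Cauchy sequence agree as distributions. So it is a unitary representation of $G'$. Its inclusion $\iota$ into either $\cH_i$ is a bounded injective intertwiner with dense image. In the polar decomposition $\iota=U(\iota^*\iota)^{1/2}$, the operator $U$ is therefore a unitary intertwiner onto $\cH_i$.
\end{proof}

\begin{prop}\label{prop:continuous}
We have $\cH_c\simeq\cT_{p-1}\oplus\cT_p$ in case {\rm(B)}, $\cH_c\simeq\cT_p$ in case {\rm(C)}, and $\cH_c\simeq\cT_0$ in case {\rm(D)}.
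\end{prop}

\begin{proof}
Ad (B). Here $\cH_c=\overline{V_c}\subseteq H^0$, so $\Phi$ embeds $\cH_c$ into $\mathcal D'\Omega^p(\cO)$. The space $\Omega^p_c(\cO)$ is dense both in this copy of $\cH_c$ and in $L^2\Omega^p(\cO)$. Now apply Lemma~\ref{lem:schur} and Corollary~\ref{cor:forms}.

Ad (C). After tensoring with $\chi_{-,+}$ if necessary, we may assume that $G$ acts naturally on $V=\Omega^p(S)$. Then
\[
\cH\longrightarrow\mathcal D'\Omega^{p+1}(\cO),\qquad f+\overline Z\longmapsto(df)|_\cO,
\]
is continuous and $G'$-equivariant. It is also injective. Indeed, if $(df)|_\cO=0$, then $df\in H^{s-1}$ is supported in $S'$. Since $s=\rho-p\ge\frac12$, Lemma~\ref{lem:sobolev}(ii) with $r=1-s\le\frac12$ gives $df=0$, that is, $f\in\overline Z$. By definition $d\,\Omega^p_c(\cO)$ is dense both in the resulting copy of $\cH_c$ and in $\cE^{p+1}$. Hence $\cH_c\simeq\cE^{p+1}\simeq\cT_p$ by Lemma~\ref{lem:schur} and Corollary~\ref{cor:forms}.

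Ad (D). The map $J$ vanishes on $\overline{V_c}$, so $\overline{V_c}\cap Z\subseteq V_m\cap F_j$. This is zero by \eqref{eq:poly}, because $m\ge\rho'+j>j$. As $Z$ is finite dimensional, $\overline{V_c}+Z$ is closed, and the quotient map is a topological $G'$-isomorphism $\overline{V_c}\to\cH_c$. We conclude as in case (B).
\end{proof}

\section{Proofs of the branching laws}\label{sec:branching}

By \eqref{eq:split} and Proposition~\ref{prop:discrete},
\begin{equation}\label{eq:final}
\cH|_{G'}\simeq\cH_c\oplus\bigoplus_{0\le k<s-\frac12}\widehat Q_k,
\end{equation}
with $\cH_c$ given by Proposition~\ref{prop:continuous} and $Q_k$ by Lemma~\ref{lem:quotients}. It remains to insert the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $p<\rho$ this is \eqref{eq:final} in case (B), with $s=-\lambda$. The case $p>\rho$ follows by tensoring with $\chi$ and using \eqref{eq:twist}.
\end{proof}

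\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (i) is the restriction of characters. For $1\le p\le\frac{n+1}2$ apply case (C) to $V=\pi^{-\eps}_{p-1,p-1-\rho}$. Then $\cH=\widehat\Pi_{p,\eps}$ and $\cH_c\simeq\cT_{p-1}$, and the sum in \eqref{eq:final} runs over $0\le k<\rho'-p+1$. For $p=\frac{n+1}2$ it is empty, which is (iii). For $p\le\frac n2$ its terms come from $Q_0\simeq\Pi'_{p,\eps}$ and $Q_k\simeq\tau^{-(-1)^k\eps}_{p-1,p-1-\rho'+k}$, $k\ge1$, which is (ii).

For (iv), apply (ii) to $\Pi_{n+1-p,\eps}$ and tensor with $\chi$. By \eqref{eq:twist} and Theorem~\ref{thm:composition}(iii) this turns
\[
\Pi_{n+1-p,\eps},\quad\Pi'_{n+1-p,\eps},\quad\tau^{-(-1)^k\eps}_{n-p,\,n-p-\rho'+k},\quad\cT_{n-p}
\]
into $\Pi_{p,\eps}$, $\Pi'_{p-1,\eps}$, $\tau^{(-1)^k\eps}_{p-1,\rho'-p+1+k}$ and $\cT_{p-1}$. The range of $k$ is $0<k<\rho'-n+p=p-1-\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
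In case (D) the sum in \eqref{eq:final} runs over $0\le k<\rho'+j$. The term $k=j$ comes from $I'_{0,0,(-1)^j\eps}\simeq\Pi'_{1,-(-1)^j\eps}$. Indexing the terms with $k<j$ by $j-k$, and those with $k>j$ by $k-j$, gives the first formula. For the second, replace $\eps$ by $-\eps$ and tensor with $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $\lambda\in i\R$ the Hilbert space of $\hat\pi^\eps_{p,\lambda}$ is $H^0$, in which $\Omega^p_c(\cO)$ is dense. By \eqref{eq:Phi} and Lemma~\ref{lem:schur}, $\hat\pi^\eps_{p,\lambda}|_{G'}\simeq L^2\Omega^p(\cO)$, independently of $\lambda$ and $\eps$. For $p\ne\frac n2$ we conclude by Corollary~\ref{cor:forms}. For $p=\frac n2$ we may take $\lambda=0$ and $\eps=+$. Then Theorem~\ref{thm:composition}(iii) and Theorem~\ref{thm:C} give
\[
\hat\pi^+_{\frac n2,0}|_{G'}\simeq\widehat\Pi_{\frac n2,+}|_{G'}\oplus\widehat\Pi_{\frac n2+1,-}|_{G'}\simeq\bigl(\widehat\Pi'_{\frac n2,+}\oplus\cT_{\frac n2-1}\bigr)\oplus\bigl(\widehat\Pi'_{\frac n2,-}\oplus\cT_{\frac n2}\bigr).\qedhere
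\]
\end{proof}

\end{document}
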